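\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\joint}{\substack{\epsilon\to 0\\ T\to\infty}}
\renewcommand{\epsilon}{\varepsilon}

\title[A direct proof for the GC functional]{A direct proof of the
small noise asymptotic of the Gallavotti-Cohen functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Large deviations, Gallavotti-Cohen functional,
Hamilton-Jacobi subsolutions}
\subjclass[2020]{Primary 60F10, 82C05; Secondary 60J60}

\begin{abstract}
Bertini and Di Ges\`u proved a large deviation principle for the
Gallavotti-Cohen functional of a diffusion in $\bb R^n$, sending first
the noise to zero and then the observation time to infinity. We give a
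short proof which needs neither a sample path large deviation principle
nor $\Gamma$-convergence. The upper bound comes from an exponential
martingale attached to each supporting line of the rate function, and
the lower bound from a translation of the Wiener measure. Under the
original assumptions, the same argument also covers the case in which
the two limits are taken simultaneously, at any relative speed.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{s:intro}

The fluctuation theorem of Gallavotti and Cohen \cite{GC} is a symmetry
of the large deviations of the entropy production. Its versions for
Markov processes are due to Kurchan \cite{Kur} and to Lebowitz and
Spohn \cite{LS}. For a diffusion $X$ in $\bb R^n$ with noise intensity
$\epsilon$ and drift $c=-\frac12\nabla V+b$, the observable of interest
is the work per unit time of the nonconservative force,
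\begin{equation*}
  W_T=\frac 2T\int_0^T\langle b(X_t),\circ\, dX_t\rangle\;.
\end{equation*}
The main result of Bertini and Di Ges\`u \cite[Thm.~2.2]{BD} says that,
if $\epsilon\to0$ and afterwards $T\to\infty$, the probability of
$\{W_T\approx q\}$ behaves as $\exp\{-\epsilon^{-1}T s(q)\}$. Here
$s(q)$ is the least Freidlin-Wentzell action per unit time of a closed
path along which the work per unit time is $q$.

The proof in \cite{BD} treats one limit at a time. For fixed $T$ it
applies to the pair $(X_t,tW_t)$ Azencott's extension \cite{Az} of the
Freidlin-Wentzell theorem to degenerate diffusions. It then shows that
the resulting rate functions, divided by $T$, $\Gamma$-converge to $s$.
This requires a subadditivity argument, an a priori bound on the
endpoints of minimizers, and a way of closing these minimizers at
negligible cost. Exponential tightness and uniformity in the initial
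point are established separately.

Bertini, Gabrielli, and Landim \cite{BGL} later obtained the asymptotic
of the Gallavotti-Cohen functional by projection from a large deviation
principle for the empirical process. Under a further condition on the
second derivatives of $V$, they handle both orders of the limits, by
combining the Freidlin-Wentzell and Donsker-Varadhan theorems with
variational convergence. They point out that a simultaneous limit
appears to need other methods. For occupation measures in other
settings, simultaneous limits have been studied by weak convergence
techniques in \cite{BZ,DR}. Fluctuations of $W_T$ on the finer scale
$\epsilon$ are the subject of \cite{Ra}.

\medskip
In this paper we start from the formula for $s$ and estimate the
probabilities directly, so that no rate function at finite $T$ is ever
introduced. Suppose that the line $q\mapsto\lambda q-\alpha$ lies below
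$s$. This means exactly that the cost
\begin{equation*}
  \text{action}\;-\;\lambda\cdot\text{work}\;+\;\alpha\cdot\text{duration}
\end{equation*}
is nonnegative on closed paths. The least cost of going from the origin
to a point $x$ is therefore finite and, as a function of $x$, it is a
subsolution of a Hamilton-Jacobi equation. After a truncation and a
convolution it can be inserted in Ito's formula, and the upper bound
follows from Chebyshev's inequality. For the lower bound we force the
diffusion to follow a periodic path. All the error terms are uniform,
and for this reason the relative size of $\epsilon$ and $T$ plays no
role.

The ingredients have well known sources. The least cost above is
Ma\~n\'e's action potential \cite{Ma}, and its regularization into a
smooth approximate subsolution is the device used by Contreras,
Iturriaga, Paternain, and Paternain \cite{CIPP} to characterize the
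critical value of a Lagrangian. The relevance of first order
Hamilton-Jacobi equations to exponential moments at small noise is also
familiar, see \cite{FS} and, in the physics literature, \cite{Mo}.
Translating the Wiener measure is the classical route to lower bounds
\cite{FW}. The elementary manipulations of closed paths in
Section~\ref{s:rate} are adapted from \cite{BD} and are proven again
here. The contribution of this paper is to observe that the action
potential, truncated between two barriers of linear growth, can replace
both the finite time large deviation principle and the variational
analysis of its long time limit.

\section{Notation and results}
\label{s:not}

We work under the hypotheses of \cite{BD}, which are the following.
\begin{itemize}
\item[(\textbf{A})] $V\in C^2(\bb R^n)$, and
  $\langle\nabla V(x),x\rangle/|x|\to+\infty$ as $|x|\to\infty$.
\item[(\textbf{B})] $b\in C^1(\bb R^n;\bb R^n)$ is bounded together with
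  its first derivatives, and it is not conservative.
\item[(\textbf{C})] $\langle\nabla V,b\rangle$ vanishes identically.
\end{itemize}
Put $c:=-\frac12\nabla V+b$ and let $\beta$ be a standard Brownian
motion in $\bb R^n$. As $c$ is locally Lipschitz and
$\langle c(x),x\rangle$ is bounded above, the equation
\begin{equation*}
  d\xi_t=c(\xi_t)\,dt+\sqrt\epsilon\,d\beta_t\;,\qquad \xi_0=x
\end{equation*}
has a unique solution, defined for all times \cite[Thm.~3.5]{Has}. We
write $\mc P^\epsilon_x$ for its law, $\mc E^\epsilon_x$ for the
corresponding expectation, and $X$ for the canonical process. In Ito
form, the \emph{Gallavotti-Cohen functional} reads
\begin{equation}
  \label{W}
  W_T=\frac 2T\int_0^T\langle b(X_t),dX_t\rangle
  +\frac\epsilon T\int_0^T\!dt\;\nabla\cdot b\,(X_t)\;.
\end{equation}

By a \emph{path} we mean an absolutely continuous map
$\varphi:[0,T]\to\bb R^n$, for some $T>0$, whose derivative is square
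integrable. Its \emph{duration}, \emph{work}, and \emph{action} are
\begin{equation*}
  \tau(\varphi):=T\,,\quad
  w(\varphi):=2\int_0^T\!dt\,\langle b(\varphi_t),\dot\varphi_t\rangle\,,
  \quad
  I(\varphi):=\frac12\int_0^T\!dt\,|\dot\varphi_t-c(\varphi_t)|^2\,.
\end{equation*}
All three add up when paths are concatenated. The work is unaffected by
a rescaling of time, and it changes sign under the \emph{reversal}
$\varphi^*_t:=\varphi_{T-t}$. The \emph{segment} from $x$ to $y$ is the
path $x+t(y-x)$, $t\in[0,1]$. A \emph{loop at} $x$ is a path with
$\varphi_0=\varphi_T=x$. The rate function of \cite{BD} is
\begin{equation}
  \label{s}
  s^x(q):=\inf\Big\{\frac{I(\varphi)}{\tau(\varphi)}\,:\;
  \varphi\text{ is a loop at }x\,,\; w(\varphi)=q\,\tau(\varphi)\Big\}\;.
\end{equation}

In the statement below, the upper limit of a function of $(\epsilon,T)$
is the limit, as $\delta\downarrow0$, of its supremum over all
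$\epsilon\le\delta$ and $T\ge\delta^{-1}$. The lower limit is defined in
the same way with the infimum.

\begin{theorem}
\label{t:main}
Assume {\rm(\textbf{A})}, {\rm(\textbf{B})}, and {\rm(\textbf{C})}.
\begin{itemize}
\item[(i)] The function $s:=s^x$ does not depend on $x$. It is finite
  and convex, its sublevel sets are compact, and $s(q)-s(-q)=-q$ for all
  $q\in\bb R$.
\item[(ii)] Let $K\subset\bb R^n$ be compact and nonempty. If
  $\mc C\subset\bb R$ is closed and $\mc O\subset\bb R$ is open, then
  \begin{align}
    \label{ub}
    \varlimsup_{\joint}\;\sup_{x\in K}\;\frac\epsilon T
    \log\mc P^\epsilon_x\big(W_T\in\mc C\big)
    &\le-\inf_{q\in\mc C}s(q)\;,\\
    \label{lb}
    \varliminf_{\joint}\;\inf_{x\in K}\;\frac\epsilon T
    \log\mc P^\epsilon_x\big(W_T\in\mc O\big)
    &\ge-\inf_{q\in\mc O}s(q)\;.
  \end{align}
\end{itemize}
\end{theorem}

\noindent\emph{Remark.}
The upper limit in \eqref{ub} is at least
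$\varlimsup_{T\to\infty}\varlimsup_{\epsilon\to0}$, and the lower limit
in \eqref{lb} is at most
$\varliminf_{T\to\infty}\varliminf_{\epsilon\to0}$. Thus
Theorem~\ref{t:main} contains \cite[Thm.~2.2]{BD}, as well as its
analogue for the opposite order of the limits.

\medskip
Apart from Ito's formula and Girsanov's theorem, we use two textbook
facts. The first is Rademacher's theorem: locally Lipschitz functions
are differentiable a.e., and two of them have the same gradient a.e.\ on
the set where they coincide \cite[\S3.1.2]{EG}. The second is
Bernstein's inequality: if $M$ is a continuous martingale with $M_0=0$
and quadratic variation $[M]_T\le v$ for a constant $v$, then
$\{|M_T|\ge a\}$ has probability at most $2e^{-a^2/(2v)}$ for every
$a>0$ \cite[IV.3.16]{RY}.

Item (i) is proven in Section~\ref{s:rate}, the bound \eqref{ub} in
Section~\ref{s:ub}, and the bound \eqref{lb} in Section~\ref{s:lb}.

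\section{Convexity and symmetry of the rate function}
\label{s:rate}

The constraint in \eqref{s} is an exact one. The following variant of
\cite[Lemma~5.2]{BD} allows us to correct a bounded error in the work at
a bounded cost.

\begin{lemma}
\label{t:loop}
Given $x\in\bb R^n$ and $A>0$, there is $C<\infty$ such that every
$r\in[-A,A]$ is the work of a loop at $x$ with duration $1$ and action
at most $C$.
\end{lemma}

\begin{proof}
By (\textbf{B}), some piecewise $C^1$ loop has nonzero work. Reversing
it if necessary and repeating it, we make its work at least $A$. Connect
it to $x$ by a segment travelled in both directions, and rescale time.
The result is a Lipschitz loop $\gamma$ at $x$ with $\tau(\gamma)=1$ and
$w(\gamma)\ge A$. As $\theta$ runs through $[0,1]$, the work of
$x+\theta(\gamma-x)$ varies continuously from $0$ to $w(\gamma)$. These
loops and their reversals therefore realize each $r\in[-A,A]$. Their
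positions and velocities are uniformly bounded, hence so are their
actions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, item \emph{(i)}]
Lemma~\ref{t:loop} shows that $s^x$ is finite. Let $x,y\in\bb R^n$ and
let $q=\theta_1q_1+\theta_2q_2$ be a convex combination. For $i=1,2$
take a loop $\varphi^i$ at $y$ with duration $\tau_i$ and work
$q_i\tau_i$. Given $k\in\bb N$, form a loop $\psi^k$ at $x$ by following
the segment from $x$ to $y$, then each $\varphi^i$ for
$\lfloor k\theta_i/\tau_i\rfloor$ turns, and then the segment back to
$x$. As $k\to\infty$,
\begin{equation*}
  \tau(\psi^k)=k+O(1)\,,\quad w(\psi^k)=kq+O(1)\,,\quad
  I(\psi^k)=k\sum_{i=1}^2\theta_i\frac{I(\varphi^i)}{\tau_i}+O(1)\,.
\end{equation*}
In particular $r_k:=q\,[\tau(\psi^k)+1]-w(\psi^k)$ is bounded. Appending
to $\psi^k$ the loop of work $r_k$ given by Lemma~\ref{t:loop}, we get a
competitor for $s^x(q)$ with duration $k+O(1)$ and action
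$I(\psi^k)+O(1)$. Let $k\to\infty$ and optimize over
$\varphi^1,\varphi^2$ to find
\begin{equation*}
  s^x(\theta_1q_1+\theta_2q_2)\le\theta_1s^y(q_1)+\theta_2s^y(q_2)\;.
\end{equation*}
The case $\theta_1=1$ gives the independence of the base point, and the
general case then gives convexity.

Since $\nabla V$ does no work along a loop $\varphi$, we have
$I(\varphi^*)-I(\varphi)
=2\int\!dt\,\langle c(\varphi_t),\dot\varphi_t\rangle=w(\varphi)$.
Reversal exchanges the competitors for $s(q)$ with those for $s(-q)$,
whence $s(-q)=s(q)+q$.

Finally, by (\textbf{C}) we have
$\langle b,\dot\varphi\rangle=|b|^2+\langle b,\dot\varphi-c\rangle$. With
$B:=\sup|b|$, the Cauchy-Schwarz inequality yields
$|q|\le2B^2+2B\sqrt{2s(q)}$. As a finite convex function is continuous,
the sublevel sets of $s$ are compact.
\end{proof}

\section{Large deviations upper bound}
\label{s:ub}

For $\lambda\in\bb R$ and $x,p\in\bb R^n$ define
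\begin{equation*}
  H_\lambda(x,p):=\frac12\big|p+2\lambda b(x)\big|^2
  +\big\langle c(x),\,p+2\lambda b(x)\big\rangle\;.
\end{equation*}
This function is continuous in $(x,p)$ and convex in $p$.

\begin{proposition}
\label{t:sub}
Let $\lambda,\alpha\in\bb R$ satisfy $\lambda q-\alpha\le s(q)$ for all
$q\in\bb R$. For each $\eta>0$ there is a smooth function
$u:\bb R^n\to[0,\infty)$ with bounded Laplacian such that
\begin{equation}
  \label{hj}
  H_\lambda\big(x,\nabla u(x)\big)\le\alpha+\eta
  \qquad\text{for all }x\in\bb R^n\;.
\end{equation}
\end{proposition}

Before constructing $u$, we show how it gives the upper bound.

\begin{proof}[Proof of Theorem~\ref{t:main}, item \emph{(ii)}, upper bound]
Let $\ell(q)=\lambda q-\alpha$ be an affine function with $\ell\le s$.
Take $\eta$ and $u$ as in Proposition~\ref{t:sub}, and put
$F:=\nabla u+2\lambda b$. Under $\mc P^\epsilon_x$, the process
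\begin{equation*}
  Z_T:=\exp\Big\{\frac1\epsilon\int_0^T\langle F(X_t),dX_t\rangle
  -\frac1\epsilon\int_0^T\!dt\,H_\lambda\big(X_t,\nabla u(X_t)\big)\Big\}
\end{equation*}
is the stochastic exponential of the local martingale
$\epsilon^{-1}\int\langle F(X_t),dX_t-c(X_t)dt\rangle$, so that
$\mc E^\epsilon_xZ_T\le1$. By Ito's formula and \eqref{W},
\begin{equation*}
  \int_0^T\langle F(X_t),dX_t\rangle
  =u(X_T)-u(x)+\lambda TW_T
  -\frac\epsilon2\int_0^T\!dt\;\nabla\cdot F\,(X_t)\;.
\end{equation*}
Set $C:=\frac12\sup|\nabla\cdot F|<\infty$. Using $u\ge0$ and
\eqref{hj}, we obtain for all $\epsilon$, $T$, and $x$
\begin{equation*}
  \mc E^\epsilon_x\exp\Big\{\frac T\epsilon\,\ell(W_T)\Big\}
  \le\exp\Big\{\frac T\epsilon\Big[\eta+C\epsilon+\frac{u(x)}T\Big]\Big\}\;.
\end{equation*}
Since $u$ is bounded on $K$ and $\eta$ is arbitrary, Chebyshev's
inequality gives, for each $m\in\bb R$,
\begin{equation*}
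  \varlimsup_{\joint}\;\sup_{x\in K}\;\frac\epsilon T
  \log\mc P^\epsilon_x\big(\ell(W_T)\ge m\big)\le-m\;.
\end{equation*}

Let now $\mc C$ be closed and nonempty, and $m:=\inf_{\mc C}s$. To prove
\eqref{ub} it suffices to cover $\mc C$ by at most two sets of the form
$\{\ell\ge m\}$, with $\ell\le s$ affine. If $s\ge m$ everywhere, take
$\ell\equiv m$. Otherwise pick $q_0$ with $s(q_0)<m$. If
$\mc C\cap[q_0,\infty)$ is nonempty, let $q_+$ be its least element and
$\ell$ a supporting line of $s$ at $q_+$, which exists by item (i). Then
$\ell(q_0)<m\le\ell(q_+)$, so $\ell$ is increasing and $\ell\ge m$ on
$[q_+,\infty)$. The set $\mc C\cap(-\infty,q_0]$ is covered in the same
way.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{t:sub}]
We build a locally Lipschitz subsolution, make it explicit near
infinity, and then smooth it.

\smallskip
\noindent\emph{Step 1.}
There is a locally Lipschitz function $u_0$ such that
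$H_\lambda(x,\nabla u_0(x))\le\alpha$ for a.e.\ $x$.

Let $L(x,v):=\frac12|v-c(x)|^2-2\lambda\langle b(x),v\rangle+\alpha$ and
\begin{equation*}
  J(\varphi):=\int_0^{\tau(\varphi)}\!dt\,L(\varphi_t,\dot\varphi_t)
  =I(\varphi)-\lambda w(\varphi)+\alpha\tau(\varphi)\;.
\end{equation*}
By \eqref{s} and the hypothesis on $\lambda$ and $\alpha$, $J$ is
nonnegative on loops. Define
\begin{equation*}
  u_0(x):=\inf\big\{J(\varphi)\,:\;
  \varphi\text{ is a path from $0$ to $x$, of any duration}\big\}\;.
\end{equation*}
Any such path becomes a loop when followed by the segment from $x$ to
$0$, hence $u_0(x)$ is finite. By concatenation,
\begin{equation}
  \label{dom}
  u_0(y)-u_0(x)\le J(\varphi)
  \qquad\text{for every path $\varphi$ from $x$ to $y$}\;.
\end{equation}
Applying \eqref{dom} to straight paths of unit speed, we see that $u_0$
is Lipschitz on each ball. Let $x$ be a point where $u_0$ is
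differentiable and let $v\in\bb R^n$. Apply \eqref{dom} to the path
$x+tv$, $t\in[0,h]$, divide by $h$, and let $h\downarrow0$. This gives
$\langle\nabla u_0(x),v\rangle\le L(x,v)$, which for
$v=c(x)+\nabla u_0(x)+2\lambda b(x)$ is the required inequality.

\smallskip
\noindent\emph{Step 2.}
Let $g(x):=\sqrt{1+|x|^2}$ and $G(x,p):=H_\lambda(x,2\nabla g(x)+p)$.
There is a compactly supported Lipschitz function $f\ge0$ such that
$G(x,\nabla f(x))\le\alpha$ for a.e.\ $x$.

The fields $\nabla g=x/g$ and $b$ are bounded, and
$\langle c,b\rangle=|b|^2$ by (\textbf{C}). Hence, for $j=1,2$,
\begin{equation*}
  H_\lambda\big(x,j\nabla g(x)\big)
  =-\frac j2\,\frac{\langle\nabla V(x),x\rangle}{g(x)}+O(1)\;.
\end{equation*}
By (\textbf{A}) there is then a closed ball $D$ such that
\begin{equation}
  \label{barrier}
  H_\lambda\big(x,j\nabla g(x)\big)\le\alpha
  \qquad\text{for }x\notin D\,,\; j=1,2\;.
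\end{equation}
Choose $a$ so large that $2g-a\le u_0\le g+a$ on $D$, and set
\begin{equation*}
  u_1:=\max\big\{2g-a\,,\;\min\{u_0\,,\,g+a\}\big\}\;.
\end{equation*}
This function is locally Lipschitz and equals $u_0$ on $D$. At almost
every point outside $D$ its gradient is one of $\nabla u_0$, $\nabla g$,
$2\nabla g$. By Step~1 and \eqref{barrier},
$H_\lambda(x,\nabla u_1(x))\le\alpha$ a.e. The function $f:=u_1-(2g-a)$
is nonnegative and vanishes where $g\ge2a$, so it has the stated
properties.

\smallskip
\noindent\emph{Step 3.}
Let $\rho_\delta$ be a smooth probability density supported in
$\{|x|\le\delta\}$. If $\delta\in(0,1)$ is small enough, the proposition
holds with $u:=2g+\rho_\delta*f$.

The function $u$ is smooth and nonnegative, and $\Delta u$ is bounded
because $\Delta g$ is bounded and $\rho_\delta*f$ has compact support.
If the distance of $x$ from $D\cup\operatorname{supp}f$ exceeds $1$,
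then $\nabla u(x)=2\nabla g(x)$ and \eqref{hj} follows from
\eqref{barrier}. The remaining points $x$ form a compact set. Since
$\nabla f$ is bounded and $G$ is uniformly continuous on compact sets,
we can choose $\delta$ so that, for all these $x$,
\begin{equation*}
  G\big(x,\nabla f(y)\big)\le G\big(y,\nabla f(y)\big)+\eta\le\alpha+\eta
  \qquad\text{for a.e.\ $y$ with }|y-x|\le\delta\;.
\end{equation*}
As $G(x,\cdot)$ is convex, Jensen's inequality yields
\begin{equation*}
  H_\lambda\big(x,\nabla u(x)\big)=G\big(x,\rho_\delta*\nabla f(x)\big)
  \le\int\!dy\,\rho_\delta(x-y)\,G\big(x,\nabla f(y)\big)
  \le\alpha+\eta\;.\qedhere
\end{equation*}
\end{proof}

\section{Large deviations lower bound}
\label{s:lb}

The estimate we need is of Freidlin-Wentzell type, but with a threshold
for $\epsilon$ that does not depend on the duration of the path.

\begin{proposition}
\label{t:tube}
Given $R,\eta>0$, there is $\epsilon_0>0$ with the following property.
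Let $\psi$ be a path of duration $T\ge1$ such that
\begin{equation}
  \label{R}
  \sup_{t\le T}|\psi_t|\le R\;,\qquad
  \int_0^T\!dt\,|\dot\psi_t|^2\le R\,T\;.
\end{equation}
Then, for all $\epsilon\le\epsilon_0$,
\begin{equation}
  \label{tube}
  \mc P^\epsilon_{\psi_0}\big(|TW_T-w(\psi)|\le\eta T\big)
  \ge\exp\Big\{-\frac{I(\psi)+\eta T}\epsilon\Big\}\;.
\end{equation}
\end{proposition}

Granting this estimate for the moment, we finish the proof of the
theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}, item \emph{(ii)}, lower bound]
Let $q\in\mc O$, let $\eta>0$ be so small that
$[q-2\eta,q+2\eta]\subset\mc O$, and let $\varphi$ be a loop at $0$ with
$w(\varphi)=q\,\tau(\varphi)$. For $x\in K$ and $T\ge1$, consider the
path $\psi$ that follows the segment from $x$ to $0$ and then runs
periodically along $\varphi$ until time $T$. It satisfies \eqref{R} with
$R$ independent of $x$ and $T$. Moreover, uniformly in $x\in K$,
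\begin{equation*}
  w(\psi)=qT+O(1)\;,\qquad
  I(\psi)=\frac{I(\varphi)}{\tau(\varphi)}\,T+O(1)\;.
\end{equation*}
For large $T$ the event in \eqref{tube} is thus contained in
$\{W_T\in\mc O\}$, and the left hand side of \eqref{lb} is at least
$-I(\varphi)/\tau(\varphi)-\eta$. It remains to let $\eta\downarrow0$
and to optimize over $\varphi$ and $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{t:tube}]
Put $Y:=X-\psi$. For $\delta\in(0,1)$ let $\mc T$ be the event that each
coordinate $Y^i$ stays in $(-\delta,\delta)$ on $[0,T]$. We shall bound
from below the probability of the intersection of $\mc T$ with the event
in \eqref{tube}. By uniqueness of the solution up to exit times, this
probability depends on the drift only through its values on the ball
$\{|x|\le R+\sqrt n\}$, and the same is true of $I(\psi)$. Multiplying
$c$ by a cutoff function, while leaving $b$ in \eqref{W} unchanged, we
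may therefore assume that $c$ is bounded and Lipschitz. The constants
$C_1,C_2$ below do not depend on $\epsilon$, $\delta$, $T$, or $\psi$.

Let $\mc Q$ be the law of $\psi+\sqrt\epsilon\,\beta$ on $[0,T]$ and set
$h_t:=c(X_t)-\dot\psi_t$. Under $\mc Q$, the processes
\begin{equation*}
  M_t:=\int_0^t\langle h_r,dY_r\rangle\;,\qquad
  N_t:=2\int_0^t\langle b(X_r),dY_r\rangle
\end{equation*}
are martingales, and $[M]_T,[N]_T\le C_1\epsilon T$ by \eqref{R}. In
particular Girsanov's theorem applies. Together with \eqref{W} it gives,
on the time interval $[0,T]$,
\begin{align*}
  \epsilon\log\frac{d\mc P^\epsilon_{\psi_0}}{d\mc Q}
  &=M_T-\frac12\int_0^T\!dt\,|\dot\psi_t-c(X_t)|^2\;,\\
  TW_T&=N_T+2\int_0^T\!dt\,\langle b(X_t),\dot\psi_t\rangle
  +\epsilon\int_0^T\!dt\;\nabla\cdot b\,(X_t)\;.
\end{align*}
Let $\mc A:=\mc T\cap\{|M_T|\le\delta T\}\cap\{|N_T|\le\delta T\}$. Since
$b$ and $c$ are bounded and Lipschitz, and
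$\int_0^T\!dt\,|\dot\psi_t|\le\sqrt R\,T$, on $\mc A$ we have
\begin{equation}
  \label{onA}
  \epsilon\log\frac{d\mc P^\epsilon_{\psi_0}}{d\mc Q}
  \ge-I(\psi)-C_2\delta T\;,\qquad
  |TW_T-w(\psi)|\le C_2(\delta+\epsilon)T\;.
\end{equation}
We now fix $\delta$ so that $C_2\delta\le\eta/2$, and estimate
$\mc Q(\mc A)$.

With $\kappa:=\pi/(2\delta)$, the process
$e^{\kappa^2\epsilon t/2}\cos(\kappa Y^i_t)$ is a $\mc Q$-martingale. It
starts from $1$ and vanishes when $|Y^i|$ reaches $\delta$. By optional
stopping, $Y^i$ stays in $(-\delta,\delta)$ on $[0,T]$ with probability
at least $e^{-\kappa^2\epsilon T/2}$. By the independence of the
coordinates and Bernstein's inequality for $M$ and $N$,
\begin{equation*}
  \mc Q(\mc A)\ge\exp\Big\{-\frac{n\kappa^2\epsilon}2\,T\Big\}
  -4\exp\Big\{-\frac{\delta^2}{2C_1\epsilon}\,T\Big\}
  \ge e^{-T}-4e^{-4T}\ge e^{-2T}
\end{equation*}
for all $T\ge1$, as soon as $n\kappa^2\epsilon\le2$ and
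$8C_1\epsilon\le\delta^2$. The first inequality in \eqref{onA} then gives
\begin{equation*}
  \epsilon\log\mc P^\epsilon_{\psi_0}(\mc A)
  \ge-I(\psi)-\Big(\frac\eta2+2\epsilon\Big)T\;.
\end{equation*}
If moreover $2\epsilon\le\eta/2$ and $C_2\epsilon\le\eta/2$, this bound
and the second inequality in \eqref{onA} yield \eqref{tube}.
\end{proof}

\end{document}
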